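\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\clocks}{\mathcal{C}}
\newcommand{\parameters}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\R}{\mathbb{R}_{\geq 0}}
\newcommand{\goes}[1]{\xrightarrow{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\lover}{\ell_{\mathit{over}}}

\title{Language Emptiness of Parametric Timed Automata \\ by Boolean Matrix Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
In a parametric timed automaton, clocks may be compared with unknown
integers. Bene\v{s}, Bezd\v{e}k, Larsen and Srba proved that, in continuous
time and with one parametric clock, it is decidable whether some choice of
these integers makes the language nonempty (reachability) and whether some
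choice makes it empty (safety). They also placed reachability in NEXPTIME. We
give a short proof of this theorem that imports only the classical region
construction. One time unit is described by a Boolean matrix, which stays the
same while the parametric clock lies between two consecutive bounds. The
pigeonhole principle then bounds the parameters, and repeated squaring checks a
given valuation. The proof shows in addition that safety is in NEXPTIME.
\end{abstract}

\section{Introduction} \label{sec:intro}

Timed automata~\cite{AD94} describe real-time systems by comparing clocks with
fixed constants. Alur, Henzinger and Vardi~\cite{AHV93} allowed parameters in
place of the constants and asked whether their values can be chosen so that the
automaton accepts some word. The answer depends on the number of
\emph{parametric} clocks, those that are compared with a parameter. They showed
that the problem is undecidable for three such clocks and, in discrete time,
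decidable for one.

The continuous-time case with integer parameters was settled by Bene\v{s},
Bezd\v{e}k, Larsen and Srba. Their main theorem~\cite[Theorem~2]{BBLS15} covers
one parametric clock together with any number of parameters and of other
clocks. It states that reachability and safety are decidable and that
reachability is in NEXPTIME. The proof extends the corner-point abstraction to
unbounded regions, uses it to build a discrete-time automaton with rewritten
guards, and verifies a simulation in both directions. It then calls on two
further results: the synthesis procedure of~\cite{AHV93} for decidability, and
an NP bound for parametric one-counter machines~\cite{BO14} for the complexity.

Our contribution is a direct proof of this theorem (Section~\ref{sec:dec}),
which needs neither corner points nor either of these two results. We look at a
run only when the parametric clock has an integer value. The time between two
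such moments is exactly one unit, unless that clock is reset, so ordinary
regions are precise enough. What remains is a product of powers of Boolean
matrices, with the gaps between the parameter values as exponents. One
algorithm then solves both problems in NEXPTIME; see Table~\ref{tbl:results}.
For completeness, the independent Section~\ref{sec:undec} gives a brief proof
of the undecidability theorem that accompanies the main theorem
in~\cite{BBLS15}.

\begin{table}[t]
\caption{Upper bounds for one parametric clock and integer parameters}
\label{tbl:results}
\centering
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{l|l|l|c|c}
 & time & main tools & reachability & safety \\
\hline
\cite{AHV93} & discrete & linear formulae & decidable & decidable \\
\cite{BQS19} & discrete & \cite{BO17}, two-way automata & NEXPTIME & --- \\
\cite{BBLS15} & continuous & corner points, \cite{AHV93}, \cite{BO14} & NEXPTIME & decidable \\
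here & continuous & regions, matrix powers & NEXPTIME & \textbf{NEXPTIME}
\end{tabular}
\end{table}

\paragraph{Related work.}
Bundala and Ouaknine~\cite{BO14,BO17} connected the discrete-time problem with
one-counter machines and proved reachability NEXPTIME-hard. Bollig, Quaas and
Sangnier~\cite{BQS19} reproved the NEXPTIME upper bound for closed guards,
which amounts to discrete time. They combine the reduction of~\cite{BO17} with
alternating two-way automata. Like us, they first bound the parameters and then
guess and check a valuation. The hypotheses of the theorem are needed:
reachability is undecidable for one parametric clock with real
parameters~\cite{Miller00}, and Tan and Wang~\cite{TW26} recently proved it
undecidable for two clocks and two integer parameters.

The ingredients of our proof are known. Ordering the parameters and exploiting
periodicity between consecutive ones goes back to~\cite{AHV93}. Counting time
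units in a region graph through a clock confined to $[0,1]$ is a standard
device, used in various forms in~\cite{BDR08,FQSW20} and in~\cite{BBLS15}
itself. Guessing an exponent and checking it by repeated squaring is how
Stockmeyer and Meyer~\cite{SM73} treat unary finite automata. What we add is
the observation that these suffice for the whole theorem, once resets are
recorded in a block of the matrix.

\section{Definitions} \label{sec:definitions}

We fix the model and the two problems, following~\cite{BBLS15}, and recall the
region construction.

Let $\clocks$ and $\parameters$ be finite sets of \emph{clocks} and
\emph{parameters}. A \emph{guard} is a conjunction of constraints
$y \bowtie b$, where $y \in \clocks$, $b \in \N \cup \parameters$ and
${\bowtie} \in \{<,\le,=,\ge,>\}$. An \emph{invariant} is a guard that uses
only $<$ and $\le$. Constants are written in binary, and \emph{exponential}
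means $2^{n^{O(1)}}$ for inputs of size $n$.

\begin{definition}[Parametric Timed Automaton]
A \emph{PTA} $A = (\Sigma, L, \ell_0, F, I, \rightarrow)$ consists of a finite
alphabet $\Sigma$, a finite set $L$ of locations, an initial location $\ell_0$,
accepting locations $F \subseteq L$, an invariant $I(\ell)$ for each
$\ell \in L$, and finitely many transitions $\ell \goes{g,a,R} \ell'$ with a
guard $g$, a letter $a \in \Sigma$ and a set $R \subseteq \clocks$ of clocks to
reset. A clock is \emph{parametric} if some guard or invariant compares it with
a parameter.
\end{definition}

Fix a \emph{parameter valuation} $\gamma : \parameters \to \N$. A
\emph{configuration} is a pair $(\ell,\nu)$ where $\nu : \clocks \to \R$
satisfies $I(\ell)$. A \emph{computation} is a finite sequence of
configurations linked by moves of two kinds. A \emph{delay} adds the same
$d \in \R$ to all clocks. An \emph{action} follows a transition whose guard
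holds and sets the clocks in its set $R$ to $0$. Let $\nu_0$ map all clocks to
$0$. A computation is \emph{accepting} if it starts in $(\ell_0,\nu_0)$ and
ends with an action that enters $F$. The language $L_\gamma(A)$ consists of the
timed words read by accepting computations. Only its emptiness matters here, so
we omit letters from now on.

\begin{problem}[Reachability]
Decide for a PTA $A$ whether $L_\gamma(A) \neq \emptyset$ for some $\gamma$.
\end{problem}

\begin{problem}[Safety]
Decide for a PTA $A$ whether $L_\gamma(A) = \emptyset$ for some $\gamma$.
\end{problem}

For example, let $\ell_0$ have a loop with guard $y=2$ that resets $y$, and a
transition to an accepting location with guard $x = p \wedge y = 0$. The
language is nonempty exactly for even $\gamma(p)$. If the guard of the loop is
changed to $1<y<2$, the language is nonempty for $\gamma(p)=0$ and for all
$\gamma(p) \ge 3$, whereas integer delays would allow only $\gamma(p)=0$.

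Let $M \ge 1$ be an integer. Two configurations are \emph{region equivalent} if
they have the same location, satisfy the same constraints $y \bowtie e$ with
$e \in \{0,\dots,M\}$, and order the fractional parts of the clocks not
exceeding $M$ in the same way. The classes are called \emph{regions}. Setting a
clock to $0$ preserves the equivalence. The \emph{region graph} of an automaton
has an edge from the region of $\sigma$ to that of $\sigma'$ for every move
from $\sigma$ to $\sigma'$; an edge that comes from an action is labelled by
the transition used. The following is the only external result needed in
Section~\ref{sec:dec}.

\begin{proposition}[Alur and Dill~\cite{AD94}] \label{prop:regions}
Consider a timed automaton without parameters or invariants whose constants are
at most $M$. Every path in its region graph is the image of a computation, and
this computation can be chosen to start in any given configuration of the first
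region of the path. The graph can be built in time exponential in the size of
the automaton and the bit length of $M$.
\end{proposition}

\section{A NEXPTIME Bound for One Parametric Clock} \label{sec:dec}

Let $A$ be a PTA with $m$ parameters in which no clock other than $x$ is
parametric. We first describe one time unit of $A$ by Boolean matrices. We then
multiply these matrices to describe what can happen between two resets of $x$,
and read off from the product that small parameters suffice. All matrix
operations are Boolean.

We may assume that $A$ has no invariants and a single accepting location
$\ell_f \ne \ell_0$, and that all clocks are reset on entering $\ell_f$.
Indeed, start in a nonaccepting copy of $\ell_0$, and let each location of $F$
lead to a new location $\ell_f$, now the only accepting one, by an unguarded
transition that resets all clocks. Then move each $I(\ell)$ into the guards of
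the transitions leaving $\ell$. An upper bound that holds at the end of a stay
in $\ell$ holds throughout it, so emptiness is preserved for every $\gamma$.

Let the set $B$ of \emph{bounds} consist of the parameters, the constants of
$A$, and $0$ and $1$. Let $M$ be the largest constant in $B$, and put
$\gamma(e)=e$ for constants $e$. Let $Q$ be the set of regions in which $x=0$.
Its size $N$ is at most exponential. For a configuration $\sigma$, let
$[\sigma] \in Q$ be the region of $\sigma$ after setting $x$ to $0$. Put
$q_0 = [(\ell_0,\nu_0)]$ and $q_f = [(\ell_f,\nu_0)]$.

\paragraph{One Time Unit.}
Let $n \in \N$. A \emph{step at level $n$} is a computation that starts with
$x=n$, performs all its actions while $x < n+1$, and is of one of two kinds:
\begin{itemize}
\item an \emph{advancing} step never resets $x$ and ends with $x = n+1$;
\item a \emph{resetting} step resets $x$ in its last move and in no other.
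\end{itemize}
A \emph{profile} is a map $s : B \to \{-1,0,1\}$. For $t \in \R$, the profile
$s_\gamma(t)$ maps $b$ to $\sgn(\gamma(b)-t)$. The next lemma says that steps
depend on $n$ and $\gamma$ only through $s_\gamma(n)$. It contains all our
reasoning about continuous time.

\begin{lemma} \label{lem:step}
Given a profile $s$, one can compute in exponential time Boolean $Q \times Q$
matrices $U_s$ and $V_s$ with the following property. Let $s_\gamma(n)=s$, let
$\sigma$ be any configuration with $x=n$, and let $q \in Q$. Then
$U_s([\sigma],q)=1$ iff, under $\gamma$, an advancing step leads from $\sigma$
to some $\sigma'$ with $[\sigma']=q$. The same holds for $V_s$ and resetting
steps.
\end{lemma}

\begin{proof}
Obtain $A_s$ from $A$ by replacing each constraint $x \bowtie b$ with
$x \bowtie s(b)$ and then adding $x<1$ to every guard. (A comparison with $-1$
is simply true or false.) As the other clocks are not parametric, $A_s$ has no
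parameters. Since $\gamma(b)-n$ is an integer, we have
\[
  n+f \bowtie \gamma(b) \iff f \bowtie \sgn(\gamma(b)-n)
  \qquad \text{for } 0 \le f < 1 .
\]
Hence subtracting $n$ from $x$, up to its reset if there is one, is a bijection
from the steps of $A$ at level $n$ to the steps of $A_s$ at level $0$. It
preserves the kind of a step and the value of $[\cdot]$ at both ends.

Now search the region graph of $A_s$. Put $U_s(r,q)=1$ iff some path from $r$
never resets $x$ and ends in a region with $x=1$ that becomes $q$ when $x$ is
set to $0$. Put $V_s(r,q)=1$ iff some path from $r$ to $q$ resets $x$ on its
last edge and on no other. Every step of $A_s$ at level $0$ maps to such a
path. Conversely, by Proposition~\ref{prop:regions}, every such path is the
image of a step from any given configuration in $r$. \qed
\end{proof}

\paragraph{From Reset to Reset.}
Between two resets, $x$ climbs through the levels $0,\dots,n$ for some $n$. We
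therefore define
\begin{equation} \label{eq:W}
  W_\gamma \;=\; \bigvee_{n \ge 0}
  U_{s_\gamma(0)} \cdots U_{s_\gamma(n-1)} \, V_{s_\gamma(n)}
\end{equation}
and regard this matrix as a directed graph on $Q$.

\begin{lemma} \label{lem:graph}
$L_\gamma(A) \ne \emptyset$ iff $W_\gamma$ has a path from $q_0$ to $q_f$.
\end{lemma}

\begin{proof}
An accepting computation starts with $x=0$ and ends by resetting all clocks.
Cut it after each reset of $x$ and each time $x$ rises to an integer, splitting
delays where necessary. The part up to the first reset, and each part from one
reset to the next, then consists of advancing steps at levels $0,\dots,n-1$ and
a resetting step at level $n$, for some $n \ge 0$. By Lemma~\ref{lem:step} each
part gives an edge of $W_\gamma$, and these edges lead from $q_0$ to $q_f$.

Conversely, expand each edge of a path from $q_0$ to $q_f$ according
to~\eqref{eq:W}. Lemma~\ref{lem:step} applies to \emph{any} configuration
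$\sigma$ with the given level and the given $[\sigma]$. So we can start in
$(\ell_0,\nu_0)$ and realise the steps one after another, each from the
configuration where the previous one ended. The last move enters $\ell_f$. \qed
\end{proof}

\paragraph{A Product of Powers.}
Let $0 = v_0 < v_1 < \dots < v_k$ be the elements of $\gamma(B)$. Put
$s_i = s_\gamma(v_i)$ and $s_i^+ = s_\gamma(v_i+\frac12)$. These profiles
depend only on how $\gamma$ orders $B$, ties included. The profile is $s_i^+$
at each of the $d_i = v_{i+1}-v_i-1$ integers strictly between $v_i$ and
$v_{i+1}$, and it is $s_k^+$ at all integers above $v_k$. Put $d_k=N$. With
$\mathrm{Id}$ the identity matrix, define the $2N \times 2N$ matrices
\begin{equation} \label{eq:product}
  T_s = \begin{pmatrix} U_s & V_s \\ 0 & \mathrm{Id} \end{pmatrix},
  \qquad
  P_\gamma = T_{s_0} \bigl(T_{s_0^+}\bigr)^{d_0} \,
             T_{s_1} \bigl(T_{s_1^+}\bigr)^{d_1} \cdots \,
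             T_{s_k} \bigl(T_{s_k^+}\bigr)^{d_k} .
\end{equation}

\begin{lemma} \label{lem:product}
$W_\gamma$ is the upper right block of $P_\gamma$.
\end{lemma}

\begin{proof}
By induction on $h$, the product $T_{s_\gamma(0)} \cdots T_{s_\gamma(h)}$ has
upper left block $U_{s_\gamma(0)} \cdots U_{s_\gamma(h)}$, and its upper right
block is the disjunction of the terms of~\eqref{eq:W} with $n \le h$. For
$h=v_k+N$ this product is $P_\gamma$. The term of~\eqref{eq:W} with
$n = v_k+1+j$, where $j \ge 0$, is
\[
  U_{s_\gamma(0)} \cdots U_{s_\gamma(v_k)} \,
  \bigl(U_{s_k^+}\bigr)^{j} \, V_{s_k^+} .
\]
A shortest path in the graph $U_{s_k^+}$ has fewer than $N$ edges, so the terms
with $j \ge N$ add nothing to those with $j<N$. \qed
\end{proof}

Let $K = 2^{4N^2}$ be the number of Boolean $2N \times 2N$ matrices.

\begin{lemma} \label{lem:small}
For every $\gamma$ there is a valuation $\gamma'$ such that
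$P_{\gamma'} = P_\gamma$ and $\gamma'(p) \le M + mK$ for all
$p \in \parameters$.
\end{lemma}

\begin{proof}
For any Boolean $2N \times 2N$ matrix $T$, two of the powers $T^0,\dots,T^K$
coincide. Hence every power of $T$ equals one with exponent below $K$. For each
$i<k$ with $v_i \ge M$, choose $d_i'<K$ such that
$(T_{s_i^+})^{d_i'} = (T_{s_i^+})^{d_i}$. For the other $i<k$, keep $d_i'=d_i$.
Put $v_0'=0$ and $v_{i+1}' = v_i'+d_i'+1$, and let $\gamma'(p)=v_i'$ whenever
$\gamma(p)=v_i$.

Since $M$ is one of the $v_i$, the values up to $M$, which include all
constants, have not moved. So $\gamma'$ orders $B$ as $\gamma$ does. It
therefore has the same profiles $s_i$ and $s_i^+$, and
$P_{\gamma'}=P_\gamma$. At most $m$ of the $v_i'$ exceed $M$, and each of these
exceeds its predecessor by at most $K$. \qed
\end{proof}

We can now prove the theorem of~\cite{BBLS15}, with the complexity bound
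extended to safety.

\begin{theorem} \label{thm:main}
Consider PTA in continuous time with one parametric clock and with any number
of nonparametric clocks and integer parameters. For this class both
reachability and safety are in NEXPTIME, and in particular decidable.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:graph} and~\ref{lem:product}, the matrix $P_\gamma$
determines whether $L_\gamma(A)$ is empty. By Lemma~\ref{lem:small}, it is thus
enough in both problems to consider valuations bounded by $M+mK$. Guess one.
Its values have $O(N^2+\log(M+m))$ bits, which is exponential.

Compute the at most $2|B|$ matrices $T_s$ that occur in~\eqref{eq:product},
using Lemma~\ref{lem:step}, and evaluate $P_\gamma$ by repeated squaring. Each
power takes a number of multiplications linear in the bit length of its
exponent, so the total time is exponential. Finally, test whether $W_\gamma$
has a path from $q_0$ to $q_f$. Everything after the guess is deterministic.
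For reachability, accept if there is a path; for safety, accept if there is
none. \qed
\end{proof}

\begin{remark}
The proof also describes all solutions. By the same pigeonhole argument,
$T^{d+K!}=T^d$ for $d \ge K$. So $P_\gamma$ depends only on the order of $B$
and on the numbers $\min(d_i,K)$ and $d_i \bmod K!$. This splits the valuations
into finitely many classes definable in Presburger arithmetic. Testing one
member of each nonempty class yields a Presburger formula for
$\{\gamma \mid L_\gamma(A) \neq \emptyset\}$. Synthesis in discrete time is
treated in~\cite{AHV93,DCL18}; its feasibility in continuous time was
anticipated in~\cite{Andre19}.
\end{remark}

\section{Undecidability for Three Wrapping Clocks} \label{sec:undec}

We turn to~\cite[Theorem~1]{BBLS15}. We keep the idea of that proof, which
stores the counters of a Minsky machine as clock offsets, but let the clocks
wrap around through self-loops, as in~\cite{HKPV98,ALM20}. The relative order
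of the clocks then plays no role.

A \emph{Minsky machine} has counters $c_1,c_2$, initially $0$, and instructions
numbered $1,\dots,n$. It starts at instruction $1$ and halts at instruction
$n$. Every other instruction $i$ either increments some $c_r$ and goes to some
$j$, or tests some $c_r$: it goes to $k$ if $c_r=0$, and otherwise decrements
$c_r$ and goes to $j$. It is undecidable whether such a machine
halts~\cite{Minsky67}, and whether its counters stay bounded~\cite{KC10}.

We use clocks $x_1,x_2,z$ and one parameter $p$. Let $\dec(y)$ denote the guard
$y=1$ with a reset of $y$. Let $\zero_r$ denote the guard $z=0 \wedge x_r=0$,
and $\pos_r$ the guard $z=0 \wedge 0<x_r<p$. Instruction $i$ is translated as
follows:
\begin{align*}
\text{increment:}\quad &
  \ell_i \goes{\dec(z)} \ell_i' \goes{\dec(x_{3-r})} \ell_i''
  \goes{\pos_r} \ell_j, &
  & \ell_i'' \goes{\zero_r} \lover, \\
\text{test:}\quad &
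  \ell_i \goes{\pos_r} \ell_i' \goes{\dec(x_r)} \ell_j, &
  & \ell_i \goes{\zero_r} \ell_k .
\end{align*}
For each clock $y$, all these locations carry a self-loop with guard $y=p$ that
resets $y$. A separate initial location $\ell_0$ leads to $\ell_1$ under the
guard $z=0 \wedge z<p$, and to $\lover$ under the guard $z=0 \wedge z=p$.

\begin{lemma} \label{lem:minsky}
Let $\gamma(p)=h$. In both continuous and discrete time, $\lover$ is reachable
iff some counter attains the value $h$, and $\ell_n$ is reachable iff the
machine halts with both counters staying below $h$.
\end{lemma}

\begin{proof}
The case $h=0$ is immediate, so let $h \ge 1$ and put
$u_r = (x_r-z) \bmod h$. Delays and self-loops do not change $u_1$ or $u_2$,
while $\dec(y)$ subtracts $1$ from $y$. Thus, modulo $h$, the first two
transitions of an increment together add $1$ to $u_r$, and $\dec(x_r)$
subtracts $1$ from $u_r$; in both cases $u_{3-r}$ is preserved. Moreover,
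$\zero_r$ implies $u_r=0$ and $\pos_r$ implies $u_r \ne 0$. Hence every
computation follows the machine, with $u_r=c_r$ at the locations
$\ell_1,\dots,\ell_n$, until an increment produces $h$. At that point the only
exit is to $\lover$.

Conversely, the automaton can wait by alternating unit delays with the
self-loops that become enabled. Each clock then cycles through $0,\dots,h$, so
each $\dec(y)$ is eventually enabled. Also $z$ eventually returns to $0$, and
once the enabled loops are taken we have $x_r=u_r$, so the appropriate one of
$\zero_r$ and $\pos_r$ holds. The simulation can therefore always proceed. \qed
\end{proof}

\begin{theorem}
With three clocks and one integer parameter, reachability and safety are
undecidable, whether time is continuous or discrete.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:minsky}. For $F=\{\ell_n\}$, some valuation gives a
nonempty language iff the machine halts. For $F=\{\lover\}$, some valuation
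gives the empty language iff the counters stay bounded. \qed
\end{proof}

\section{Conclusion} \label{sec:conclusion}

We have derived the decidability theorem of~\cite{BBLS15} from the region
construction and the finiteness of the set of Boolean matrices of a given size.
Because a valuation is checked deterministically, reachability and safety are
solved by the same algorithm, and both lie in NEXPTIME. For reachability this
matches the lower bound of~\cite{BO17}. We have not addressed whether it is
also optimal for safety.

\end{document}
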